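# Monodromy of irregular elliptic surfaces on homotopy groups and finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lönne determined the monodromy of an irregular elliptic surface on its homology modulo torsion. For the same surfaces we determine the monodromy on the fundamental group and on the full integral second cohomology, and we prove that the monodromy on every finite unramified Galois cover is arithmetic. Under explicit additional hypotheses we determine the monodromy on π₂ exactly, and we obtain the full orthogonal monodromy from a single pencil over a fixed base curve.

## 1. Results

Throughout, X → C is a minimal elliptic surface with χ = χ(O_X) ≥ 1 and irregularity q ≥ 1. Thus C has genus q. Multiple fibres are allowed. Write F for the fibre class and π = π₁(X).

A *family* is a smooth proper holomorphic map to a connected reduced complex space. The base may be reducible, so monodromy can be transported along deformation equivalences, as in [L2]. Let Mon(X) be the group of pointed mapping classes that are freely isotopic to the monodromy of a loop in a family. Let Mon₀(X) be the subgroup acting trivially on π.

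An isometry has *spinor norm one* if it preserves the orientation of maximal positive definite subspaces. The group of such isometries is denoted O⁺. Root lattices are negative definite, and U is the hyperbolic plane.

### Previous results

Lönne [L2] proved that Mon(X) acts on H₂(X;ℤ)/torsion as the group of all isometries of spinor norm one fixing the canonical class. He also proved that it acts, independently, on H₁(X;ℤ)/torsion as Sp(2q,ℤ). The case q = 0 is treated in [L1]. I know of no stronger description of Mon(X) for q > 0.

The integral monodromy of Weierstrass families over ℙ¹ was studied by de Jong and Friedman [dJF], and it underlies the Selmer statistics of [FLR]. Over a fixed curve of arbitrary genus, Shepherd-Barron [SB] studies the monodromy of the subfamily with j = 0.

### New results

Recall that H²(π;ℤ) is naturally a subgroup of H²(X;ℤ). Let Out⁺(π) be the group of outer automorphisms acting trivially on H²(π;ℚ) ≅ ℚ.

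**Theorem A.** *Let X be any surface as above.*

1. *The image of Mon(X) in Out(π) × Aut H²(X;ℤ) consists exactly of the pairs (φ,ψ) such that φ ∈ Out⁺(π) and ψ is an isometry of spinor norm one that restricts on H²(π;ℤ) to the map induced by φ.*
2. *For every finite unramified Galois cover Y → X, with group G, the image of Mon₀(X) has finite index in the group of all G-equivariant isometries of H₂(Y;ℤ)/torsion that fix the fibre class.*

Part (1) refines both theorems of [L2]. Part (2) cannot be obtained by applying [L2] to Y, because deformations of Y need not retain the G-action. It is an analogue for surfaces of the arithmeticity question for higher Prym representations (see [LLS]).

For a Galois cover Y with group G, finite or universal, H₂(Y) carries the hermitian form

λ(x,y) = Σ_g (x·gy) g ∈ ℤ[G],

where ḡ = g⁻¹. If λ(δ,δ) = −2, put s_δ(x) = x + λ(x,δ)δ. If λ(e,e) = λ(v,e) = 0 and a + ā = λ(v,v), define the *Eichler transformation*

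E(e,v,a)(x) = x + λ(x,e)v − λ(x,v)e − λ(x,e)ae.

Let P = π₂(X), and let P_Y be its image in H₂(Y). Let 𝓔_e be the group of all E(e,v,a) with v ∈ P_Y. Put R = ℤ[π].

**Theorem B.** *Let χ ≥ 2. There is a subgroup N ⊂ P on which λ is the integral form E₈ ⊕ 2U, and there are e, ρ ∈ N with e² = 0, ρ² = −2 and ρ·e = 1, with the following properties.*

1. *The image of Mon₀(X) in Aut_R(P) contains ⟨𝓔_e, s_ρ⟩.*
2. *Suppose that X has no multiple fibres and 3χ > q. For g ∈ π, let m_g be the R-linear isometry that sends x ∈ N to gx and fixes (RN)^⊥. Then the image of Mon₀(X) is exactly*

   ⟨𝓔_e, s_ρ, m_g (g ∈ π)⟩.

   *The subgroup ⟨𝓔_e, s_ρ⟩ is normal, and g ↦ m_g identifies the quotient with H₁(C;ℤ).*

Outside the hypotheses of (2), I do not claim an exact answer on π₂.

**Theorem C.** *Fix any curve C of genus q ≥ 1 and any line bundle L on C of degree χ > q/3. Consider the family of smooth Weierstrass surfaces*

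y² = x³ + Ax + B, (A,B) ∈ H⁰(4L) ⊕ H⁰(6L).

*Its monodromy group on the orthogonal complement Λ of the fibre and the section is O⁺(Λ). A single pencil in this family already has this monodromy group.*

The proofs use surfaces with j = 0, whose Eisenstein lattices appear in [HL, SB]. Producing Eichler transformations from reflections follows Ebeling [Eb]. For the role of fibrewise translations compare [FL], and for arithmeticity via opposite unipotent groups compare [Ve].

## 2. Isotrivial models and their roots

We use standard Picard–Lefschetz theory [AGV] and the following facts from [FM, Chapter I].

**(E1)** The group π is the orbifold fundamental group of C. The universal cover X̃ is an elliptic fibration without multiple fibres over a plane C̃. The deformation class of X is determined by χ, q and the multiplicities. In a family these are constant, and the fibration and its Weierstrass data vary holomorphically.

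**(E2)** Given a Jacobian surface J with χ > 0, and points ξ_i of order m_i in distinct smooth fibres, logarithmic transformation produces a surface with these local invariants. This can be done locally in families. Two surfaces with the same data (J, ξ_i) differ by regluing with translations exp(c), where c ∈ H¹(C,L⁻¹) and L is the fundamental line bundle. In particular they are joined by a family, with fibre-preserving transport.

Let T ⊂ C be the set of points under multiple fibres. A *model* is a surface whose Jacobian is y² = x³ + B, where B ∈ H⁰(6L) has a set S of n = 6χ simple zeros, disjoint from T. Its fibres over S are cuspidal, and its general fibre is 𝔼 = ℂ/ℤ[ω], where ω is a primitive cube root of unity.

Up to isomorphism, (L,B) is the same as S together with a sixth root of O(S). Hence every motion of (C,S,T) lifts to a path of models, with fibre-preserving transport. Changing the sixth root multiplies the monodromy of the fibration by an arbitrary character π₁(C) → μ₆. By (E1), we may assume that X is a model.

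Let f ∈ P be the fibre class of X̃. If a disc D ⊂ C∖T contains k ≥ 1 points of S, the part X_D of X over D is simply connected. Its second homology is the sum of ℤf and the Milnor lattice of y² = x³ + u^k. For k = 2, 3, 5, 6, 7 these lattices are

A₂, D₄, E₈, E₈ ⊕ 0², E₈ ⊕ 2U.

An *arc* is an embedded arc in C∖T that joins two distinct points of S and otherwise avoids S. Let D be a thin disc around an arc γ. A *root over γ* is any lift to X̃ of a (−2)-class in H₂(X_D). Distinct lifts of X_D are disjoint, so roots satisfy λ(δ,δ) = −2.

The Mayer–Vietoris sequence identifies H₂(X_D)/ℤf with H₁(𝔼) = ℤ[ω]. We call the image of a class its *label*. By μ₆-invariance, the roots are the classes whose label is a unit.

**Proposition 1.** *Every root is represented by a lift of a sphere whose Dehn twist lies in Mon₀(X).*

*Proof.* The assertion for γ is invariant under motions of (C,S,T,γ). The space of quadruples (C,S,L,γ) is connected, even with C fixed. Indeed, arcs can be shrunk and moved, and moving a third point of S around loops changes L by arbitrary 6-torsion points. So we may choose (C,S,L,γ) and T conveniently, as long as the argument allows arbitrary ξ_i.

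Take C to be a double cover of ℙ¹ branched over ∞. Let p be the point over ∞ and put L = O(χp). Let B₀ be a polynomial of degree 3χ with distinct roots, exactly one of which is a branch point. As a section of 6L it has one double zero, and its other zeros are simple. The family

y² = x³ + ax + B₀ + b, with a, b ∈ ℂ small, (∗)

is a versal deformation of the single A₂ singularity of its central member. Perform the logarithmic transformations away from the zeros of B₀. For a = 0 and b ≠ 0 we get a model with a short arc γ. The twists in all six A₂ vanishing cycles over γ are monodromies. This proves the assertion for one root of each label, over every arc.

Now choose a nonseparating circle crossing γ once, and choose L so that the fibration has trivial monodromy along it. Cutting along this circle and regluing by a constant translation gives a family over 𝔼. Its monodromy along α ∈ H₁(𝔼) preserves each fibre. It sends a root δ with label β to δ ± (α·β)f. Conjugating by these monodromies gives all roots. ∎

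For a cover Y, let W_Y be the group generated by the reflections s_δ of H₂(Y) in the images of roots. It consists of monodromies, because a Dehn twist lifts to the product of the twists in all lifts of its sphere. Let Δ_Y be the union of the W_Y-orbits of roots. It is stable under G and under adding f. Write W for W_Y when Y = X̃.

**Proposition 2.** *The image of Mon(X) in Out(π) is Out⁺(π).*

*Proof.* The canonical class is a positive rational multiple of F, and F spans H²(π;ℚ). So the image lies in Out⁺(π).

Conversely, every element of Out⁺(π) is induced by an orientation-preserving mapping class of (C,T) that respects multiplicities [ZVC]. Represent it by a loop of marked curves, based at the curve in (∗), and lift this loop to a path of models. Then, keeping C and T fixed, return S and L to their initial values. Only the ξ_i may have changed.

Taking a ≠ 0 in (∗) splits a cusp into two nodal fibres whose monodromies generate SL₂(ℤ). This group is transitive on points of order m_i. So we can restore ξ_i by moving the i-th point of T around these nodal fibres, inside a disc containing no other point of T. This does not change the mapping class of (C,T). By (E2) the path can now be closed up. ∎

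A *chain* is an embedded path made of arcs γ₁,…,γ_{n−1}, where γ_i joins c_i to c_{i+1} and S = {c₁,…,c_n}. Extend a chain to an embedded graph 𝒢 by adding arcs η_j from c_{n−2} to c_{n−1}, so that every face is a disc containing at most one point of T. This is possible: 2q+1 arcs between two points can cut C into one disc, and further parallel arcs separate the points of T.

Call two (−2)-vectors *adjacent* if λ(δ,δ′) = ±1. Adjacent vectors are conjugate under their reflections.

**Lemma 3.** *The roots over the edges of 𝒢 span P over ℤ and are connected under adjacency. Connectedness persists if, over γ₆ when χ ≥ 2, or over each η_j when χ = 1, we keep only the roots with one chosen label up to sign.*

*Proof.* The preimage 𝒢̃ ⊂ C̃ is a connected graph whose faces are discs with smooth fibres. Cuspidal fibres are simply connected. So by Mayer–Vietoris the roots span the second homology of the part of X̃ over 𝒢̃. The second homology of X̃ relative to this part is H₂(C̃,𝒢̃). The map from P to it factors through H₂(C̃) = 0. Hence the roots span P.

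The roots over one lifted arc are connected under adjacency. If two arcs meet only in one common endpoint, their A₂ lattices span D₄ modulo f. No root of D₄ is orthogonal to an A₂, so every root over one arc is adjacent to a root over the other. Apply this to consecutive arcs of the chain, and to the pairs (η_j, γ_{n−3}) and (η_j, γ_{n−1}). Both connectedness assertions now follow from the connectedness of 𝒢̃. ∎

## 3. Eichler transformations are monodromies

Let Y be a finite Galois cover or the universal cover. Orthogonality refers to λ. Direct calculation gives

E(e,v,a)E(e,w,b) = E(e, v+w, a+b+λ(w,v)), (1)

s_δ s_{δ+e} = E(e,−δ,−1) for δ ⊥ e. (2)

Also, if λ(x,e) = λ(y,e) = 1 and λ(x,x) = λ(y,y), then

E(e, y−x, −λ(x,y−x)) sends x to y. (3)

**Lemma 4.** *Let e ∈ P_Y be isotropic. Let Σ ⊂ Δ_Y ∩ e^⊥ have more than one element, be connected under adjacency, and span P_Y ∩ e^⊥ over ℤ. If δ + e ∈ Δ_Y for some δ ∈ Σ, then 𝓔_e lies in the group generated by s_{δ+e} and the reflections in Σ.*

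*Proof.* Let 𝒯 be the set of v for which some E(e,v,a) lies in this group. By (1), 𝒯 is a subgroup. By (2), it contains δ. By conjugation, it is stable under the reflections in Σ.

If δ′ ∈ 𝒯 is adjacent to δ″ ∈ Σ, then ±δ″ = s_{δ″}δ′ − δ′ ∈ 𝒯. So 𝒯 = P_Y ∩ e^⊥.

For given v, two choices of a differ by an element c − c̄. By (1), E(e,0,c−c̄) is a commutator of transformations with vectors δ′ and cδ″, where λ(δ″,δ′) = 1. ∎

From now on, D is a thin disc around γ₁ ∪ … ∪ γ₅, and we fix a lift of X_D. The monodromy along ∂D is trivial. For a unit α, the *rim torus* α × ∂D lies in the radical of H₂(X_D). It is defined up to multiples of f. A class with label β crossing ∂D meets it with intersection number ±α·β.

When χ = 1, choose L so that the fibration is smoothly a product over C° = C∖(int D ∪ T). Let C°_Y be the preimage of C° in the base of Y. It is connected.

**Lemma 5.** *Let χ = 1. For each unit β there is a root δ_β ∈ H₂(X_D) such that δ_β + β × z ∈ Δ_Y for every 1-cycle z in C°_Y.*

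*Proof.* Join three cusps to points o₁, o₂, o₃ ∈ ∂D by disjoint paths in D. For a path x in C° between two of the o_i, cap the cylinder β × x by vanishing discs over these paths. Lifting gives a class β⟨x⟩ ∈ P, defined modulo f. It is a root when x is embedded and has distinct ends.

Cylinders with label β can be separated in the fibre direction, and vanishing discs have framing −1. Hence, for lifted paths,

β⟨x⟩·β⟨y⟩ = −⟨∂x,∂y⟩,

where the lifts of the o_i are orthonormal.

Let x run from o₁ to o₂. Let y and y′ be embedded paths from o₂ to o₃ and from o₃ to o₂. By the formula, reflecting β⟨x⟩ in β⟨y⟩ and then in β⟨y′⟩ gives β⟨xyy′⟩. The loops yy′ generate π₁(C°,o₂). So β⟨x⟩ lies in the W-orbit of a root for every path x from o₁ to o₂.

Take δ_β = β⟨x₀⟩, with x₀ an embedded path in ∂D, and follow x₀ by a loop whose lift represents z. ∎

**Proposition 6.** *For every rim torus e = α × ∂D with α a unit, 𝓔_e ⊂ W_Y. When χ ≥ 2, reflections over the edges of 𝒢 suffice.*

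*Proof.* First we show that δ + e ∈ Δ_Y for a root δ over γ₁. Let Ω be the orbit of the roots over γ₁,…,γ₅ in H₂(X_D) under their own reflections. It spans H₂(X_D) = E₈ ⊕ Rad, where Rad is the radical. It contains all roots of E₈, since suitable roots over γ₁,…,γ₄ span E₈.

The set of z ∈ Rad with δ + z ∈ Ω is independent of the root δ ∈ E₈. It is a subgroup, because s_δ s_{δ+z} acts on H₂(X_D) by x ↦ x + (x·δ)z. It spans Rad, so it equals Rad and contains e.

Let Σ be the set of roots over the edges of 𝒢, keeping only label ±α on the edges that cross ∂D. It is orthogonal to e, and it is connected by Lemma 3. Choose a unit β with α·β = 1.

Suppose χ ≥ 2. Only γ₆ crosses ∂D, and a root ρ over γ₆ with label ±β satisfies λ(ρ,e) = 1. By Lemma 3, P_Y = span Σ + ℤ[G]ρ. Hence Σ spans P_Y ∩ e^⊥, and Lemma 4 applies.

Suppose χ = 1. Add to Σ the vectors δ_β + β × z of Lemma 5. They are orthogonal to e, and each is adjacent to a root over the chain.

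Modulo span Σ, any v ∈ P_Y ∩ e^⊥ is a combination of β-labelled classes over lifts of the η_j. Orthogonality to all translates of e says that the underlying chain in C°_Y has total boundary zero on each lift of ∂D. So this chain closes up along those circles to a cycle z, and the combination differs from β × z by classes over lifts of D. Thus Σ spans P_Y ∩ e^⊥, and Lemma 4 applies. ∎

For χ ≥ 2, let N be the Milnor lattice over a thin disc around γ₁ ∪ … ∪ γ₆, and choose e and ρ in N. Propositions 1 and 6 prove **Theorem B(1)**.

## 4. Proof of Theorem A

For a finite cover Y we have H₂(π₁Y) ≅ ℤ, and Hopf's exact sequence gives P_Y = F^⊥.

### Integral cohomology

Identify H = H₂(X;ℤ) with H²(X;ℤ). The subgroup Φ = H²(π;ℤ) is the annihilator of the spherical classes. So it is the saturation of ℤF, including all torsion. The lattice Λ = F^⊥/Φ is even and unimodular, of signature (2χ+2q−2, 10χ+2q−2).

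**Proposition 7.** *W_X is the group of all isometries of H that have spinor norm one and fix Φ pointwise. It maps onto O⁺(Λ).*

*Proof.* Reflections in roots have spinor norm one and fix Φ. For the converse, we first find an isotropic e ∈ F^⊥ and a vector ρ ∈ Δ_X with ρ·e = 1 and 𝓔_e ⊂ W_X. For χ ≥ 2 this is Proposition 6.

For χ = 1, take cycles z₁, z₂ in C° with z₁·z₂ = 1, and put e = α × z₁. By Lemma 3, F^⊥ is spanned by H₂(X_D) and the tori α × z and β × z. Apply Lemma 4 to the set Σ consisting of

- the roots over the chain,
- all vectors δ_α + α × z,
- the vectors δ_β + β × z with z·z₁ = 0.

Then take ρ = ±(δ_β + β × z₂). In both cases ρ is adjacent to an element of Σ, so its W_X-orbit spans F^⊥.

The vectors e and e′ = s_ρe = e + ρ span a hyperbolic plane in Λ, whose complement contains another hyperbolic plane. For an even unimodular lattice of rank at least 6 containing 2U, the Eichler transformations centred at e and e′ generate SO⁺ [GHS, Proposition 3.4]. Together with s_ρ, this shows that W_X maps onto O⁺(Λ).

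For t ∈ Φ we have E(e,t,0)ρ = ρ + t. Hence δ + t ∈ Δ_X for all δ in the orbit of ρ. By (2), W_X contains the maps

x ↦ x − (x·t)δ + (x·δ + x·t)t. (4)

Let ψ fix Φ and act trivially on Λ. Modulo torsion, ψ is an Eichler transformation centred at a generator κ of Φ/torsion [GHS, Lemma 3.1]. The maps (4) with t = κ generate all of these.

After composing with them, ψ has the form id + h with h ∈ Hom(H/Φ, Tors H). By unimodularity, F^⊥ maps onto Hom(H/Φ,ℤ). So these maps are generated by (4) with t torsion. ∎

Every monodromy has spinor norm one [L2], and it satisfies the other conditions of Theorem A(1) by naturality and Proposition 2. Conversely, let (φ,ψ) satisfy the conditions. Realize φ by Proposition 2. The remaining discrepancy fixes Φ, so it is realized in Mon₀(X) by Proposition 7. This proves **Theorem A(1)**.

### Finite covers

We use the following result, which goes back to Raghunathan and Venkataramana and is a special case of the main theorem of [BM].

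> Let 𝐆 be a connected, almost ℚ-simple group of real rank at least 2. Let 𝐔 and 𝐔⁻ be the unipotent radicals of opposite proper ℚ-parabolic subgroups. Then finite-index subgroups of 𝐔(ℤ) and 𝐔⁻(ℤ) generate a finite-index subgroup of 𝐆(ℤ).

Let 𝒜 be a simple factor of ℚ[G] other than the trivial one. Let H_𝒜 be the corresponding summand of H₂(Y;ℚ). It is a nondegenerate hermitian 𝒜-module contained in P_Y ⊗ ℚ. Let 𝐆 be the derived group of the identity component of its unitary group.

**Rank.** The rim tori e₁ = α × ∂D and e₂ = β × ∂D generate a free, totally isotropic 𝒜-module of rank 2. For χ ≥ 2, freeness follows by pairing with the roots over γ₆. For χ = 1, pair a relation r₁e₁ + r₂e₂ = 0 with the classes α⟨x⟩ and β⟨x⟩. This shows that each r_i is a multiple of Σ_g g, which is zero in 𝒜.

The module H_𝒜 also contains 𝒜 ⊗ E₈. Therefore 𝐆 is the restriction of scalars of an absolutely almost simple classical group of relative rank at least 2.

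**Unipotent elements.** The stabilizer of 𝒜e₁ is a parabolic subgroup conjugate to its opposite. Its unipotent radical 𝐔 consists of the E(e₁,v,a) with v ∈ H_𝒜 and a ∈ 𝒜. These act trivially on the other summands.

Let W^𝒜 be the normal subgroup of W_Y that acts trivially on all the other summands. By Proposition 6, W^𝒜 contains a finite-index subgroup of 𝐔(ℤ).

**Density.** Let H′ ≠ 0 be a W_Y-stable 𝒜-submodule of H_𝒜. For a root δ over 𝒢, consider the left ideal {a ∈ 𝒜 : aδ ∈ H′}. It is independent of δ, because these roots are all conjugate by Lemma 3. Comparing δ with gδ shows that it is two-sided. It contains λ(x,δ) for all x ∈ H′, so it is nonzero. Hence it is 𝒜, and H′ = H_𝒜.

It follows that the Zariski closure of W_Y on H_𝒜 is reductive, since the fixed space of its unipotent radical is such a submodule. Its derived Lie algebra 𝔥 ⊂ 𝔤 = Lie 𝐆 is semisimple and contains 𝔲 = Lie 𝐔.

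Write 𝔤 = 𝔥 ⊕ 𝔪, orthogonally for the Killing form. Then 𝔪 lies in 𝔲^⊥, which is the parabolic subalgebra. So [𝔲,𝔪] ⊂ 𝔲 ∩ 𝔪 = 0. Since 𝔲 meets every absolutely simple factor, its centralizer lies in 𝔲. Thus 𝔪 = 0, and the closure contains 𝐆.

**Conclusion.** Some W_Y-conjugate of 𝐔 is therefore opposite to 𝐔. By normality and the quoted theorem, W^𝒜 contains a finite-index subgroup of 𝐆(ℤ). The involution of 𝒜 is positive, so the unitary group modulo 𝐆 is compact over ℝ. Hence 𝐆(ℤ) has finite index in the integral unitary group.

This handles each nontrivial summand separately. On the remaining summand H₂(X;ℚ), Proposition 7 gives a finite-index subgroup of the stabilizer of F. This proves **Theorem A(2)**. ∎

## 5. A fixed base curve

Assume that there are no multiple fibres and that 3χ > q. Then 6L is very ample, H¹(6L) = 0, and H⁰(4L) ≠ 0.

Let V = H⁰(4L) ⊕ H⁰(6L). Let X_w be the Weierstrass surface of w ∈ V, and let V° be the set of w for which it is smooth. Fix a model X = X_{(0,B)}. Put M = P/ℤf, and let W̄ be the image of W in Aut M.

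**Proposition 8.**

1. *The monodromy group of V° on M is W̄. It is attained by one pencil.*
2. *If X_w has isolated singularities, the reflections in all their vanishing cycles, transported to X through V°, lie in W̄.*

*Proof.* For w = (A′,B′), consider the pencil w_t = (A′, B′ + tB). Rescaling turns w_t into (t^{−2/3}A′, B + t⁻¹B′). So X_{w_t} is smooth for large |t|, locally uniformly in w, and for large positive t it is identified with X.

Call w *good* if 4A′³ + 27B′² is nonzero at every zero of B. The good elements form a connected Zariski open set. For good w, the singularities of the members of the pencil are the finitely many critical points of the function

t = (y² − x³ − A′x − B′)/B.

Let Γ(w) ⊂ Aut M be generated by the reflections in all vanishing cycles of Morsifications of these critical points, transported along the pencil to X. It contains the monodromy group of the pencil. It is already generated by the local reflection groups transported along one distinguished system of paths.

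Under a small change of w, the critical points stay in the old Milnor balls. A Morsification of the new critical points is also a Morsification of the old ones. So Γ(w) is locally constant, and hence equals one group Γ for all good w.

Take w = (0,B′) with B′ general. Each singular member then has a single A₂ point, lying over a double zero of B′ + tB. Its vanishing cycles are the roots over an arc, modulo f. Thus Γ ⊂ W̄, and Γ contains the reflections over at least one arc.

Since H¹(6L) = 0, this pencil deforms with (L,B). So the set of arcs whose reflections lie in Γ is preserved by transport along paths of (L,B). The space of triples (S,L,γ) is connected, as in Proposition 1. Therefore Γ = W̄.

For general B′, the double zeros avoid the zeros of a fixed nonzero A′. Replacing w by (εA′,B′) splits each A₂ critical point into two Morse points, and all critical values are then distinct. This pencil has monodromy group exactly Γ.

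For the upper bound, choose a nonempty Zariski open set V′ of good elements over which {(w,t) : w_t ∈ V°} is a fibre bundle. Any loop in V° can be moved to a loop w(θ) in V° ∩ V′. Up to a loop in one pencil, the loop (w(θ),0) is homotopic to (w(θ),t₀) with t₀ large. The latter is contractible in V°, by shrinking w(θ) linearly to 0. This proves (1).

For (2), choose B so that w is good. Changing B along a path of models preserves W̄, so the equality Γ(w) = W̄ gives the claim. ∎

Propositions 7 and 8 prove **Theorem C**.

## 6. The exact monodromy on π₂

**Lemma 9.** *For χ ≥ 2, W = ⟨𝓔_e, s_ρ⟩.*

*Proof.* Put Γ = ⟨𝓔_e, s_ρ⟩, and let W_𝒢 be generated by the reflections over the edges of 𝒢. Proposition 6 gives Γ ⊂ W_𝒢.

By (3), every (−2)-vector x with λ(x,e) = 1 lies in Γρ. Up to factors ±g, which do not change the reflection, the remaining roots δ over 𝒢 lie in the set Σ of Proposition 6. For such a δ, choose δ′ ∈ Σ with λ(δ,δ′) = 1. Then E(e, cδ′, −cc̄) sends δ to x = δ − c̄e. Choose c so that λ(x,ρ) = 1. Then λ(s_ρx,e) = 1, so δ ∈ Γρ. Hence W_𝒢 = Γ.

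In particular, W_𝒢 depends only on γ₁,…,γ₆. We show that it is independent of the chain.

The n-strand braid group of C∖T acts transitively on isotopy classes of chains. It is generated by the half twists in the γ_i and by motions of c_n that avoid γ₁ ∪ … ∪ γ_{n−2}. The latter do not move the first six arcs. A half twist lifts to the monodromy of y² = x³ + u² − ε, which is a product of two reflections over γ_i. It therefore conjugates W_𝒢 by one of its own elements.

So all chains give the same group. Every arc lies in a chain, and hence Γ = W. ∎

We now prove Theorem B(2). Assume that χ ≥ 2, that 3χ > q, and that there are no multiple fibres.

**Step 1: it suffices to work on M.** Monodromy fixes f. Since H₃(π) = 0, Hopf's sequence identifies the π-coinvariants of M with Λ. An R-automorphism of P that fixes f and is trivial on M therefore has the form x ↦ x + h(x)f, with h ∈ Hom(Λ,ℤ). The lattice Λ is unimodular and spanned by roots. So all these maps are generated by the elements s_δ s_{δ+f} of W.

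**Step 2: comparison of an arbitrary surface with a model.** Let X′ be any surface in the deformation class, with base C, line bundle L and Weierstrass datum w. We construct an isomorphism M(X′) ≅ M(X_{(0,B)}) that is canonical up to W̄.

The cocycle in (E2) is a smooth coboundary. Hence X′ has a smooth section that is holomorphic near the singular fibres. This section identifies X′ smoothly with the minimal resolution of X_w.

The singularities of X_w are rational double points. Their resolutions are diffeomorphic, relative to the boundary, to their Milnor fibres [Br]. We obtain a diffeomorphism from X′ to a nearby member of V°, and we transport from there to X_{(0,B)}. Three choices were made.

- *The path in V°.* Changing it contributes an element of W̄, by Proposition 8(1).
- *The diffeomorphisms with the Milnor fibres.* Let Q be the Milnor lattice. A diffeomorphism fixing the boundary acts trivially on Q\*/Q, because its variation maps Q\* into Q. An isometry of an irreducible ADE lattice with this property lies in the Weyl group. It therefore lies in W̄, by Proposition 8(2).
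- *The section.* Two sections differ by a fibrewise translation. Modulo f, a translation fixes the cycles over the smooth locus. On the components of a singular fibre it acts by a diagram automorphism from the extended affine Weyl group, and so, modulo f, by an element of the finite Weyl group. These two kinds of cycles span M rationally. Also M is torsion-free, being a direct limit of Milnor lattices. So the translation acts as a product of local Weyl elements, and lies in W̄.

This comparison is locally constant in families. Near a given member, extend B, using H¹(6L) = 0. Extend the section too, keeping it holomorphic over fixed discs around the singular values. Smooth each Weierstrass surface by adding a small multiple of B. Outside fixed Milnor balls, all these surfaces form a trivial smooth bundle. So transport in the family and transport of the models differ by a diffeomorphism supported in the Milnor fibres. By the second item, it acts by an element of W̄.

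**Step 3: reduction to the Picard variety.** An element of Mon₀(X) gives a loop of pointed curves with line bundles that acts trivially on π₁(C). By the Dehn–Nielsen–Baer theorem, this loop lifts to a loop in the relative Picard variety 𝒫 of degree χ over the Teichmüller space of pointed curves. Teichmüller space is contractible, so π₁(𝒫) = H₁(C;ℤ).

Locally on 𝒫 we can choose B with simple zeros. For fixed (C,L), the choices form a connected space whose loops act through W̄. Automorphisms of L also act through W̄, since they form a connected group acting on V°. Transport of models permutes the roots, so it normalizes W̄. We therefore obtain a homomorphism

τ: H₁(C;ℤ) → Normalizer(W̄)/W̄.

By Step 2, the image of Mon₀(X) modulo W̄ is contained in the image of τ.

**Step 4: τ([g]) is represented by m_g.** The module M is the first homology of C̃ minus the cusps, with coefficients in the local system H₁(fibre). Since the monodromy along ∂D is trivial, the local system outside D extends to a local system ℋ on C∖{c₇,…,c_n}.

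Push the whole disc D along a loop representing g that avoids c₇,…,c_n. By adding turns around c₇, we can make ℋ trivial along this loop. We obtain a loop of models. Along it 6L moves by 6[g], so its class in π₁(𝒫) is [g].

Let t_g be its monodromy. It lies in the image of Mon₀(X). Let N_D ⊂ N be the chosen lift of H₂(X_D)/ℤf. The rim tori e₁, e₂ are a basis of its radical. Put I = Re₁ + Re₂, so that

I^⊥ = RN_D ⊕ (RN)^⊥.

On N_D, the map t_g is multiplication by g. A class x ∈ (RN)^⊥ is represented outside the lifts of D, by Poincaré–Lefschetz duality. The pushing isotopy makes t_g x and x homologous with coefficients in ℋ. They therefore differ by cycles over the lifts of ∂D, that is, t_g x − x ∈ I.

Thus u = m_g⁻¹t_g fixes I and is trivial on I^⊥/I. Complete e₁, e₂ to orthogonal hyperbolic pairs (e_i,e_i′) in N.

We have ue₁′ − e₁′ ∈ I^⊥. By (3), after composing u with some E(e₁,v,a), where v ∈ I^⊥, we may assume that u fixes e₁′. Similarly, using some E(e₂,v,a) with v orthogonal to I and to e₁′, we may assume that u also fixes e₂′. These corrections lie in W̄ by Proposition 6, and they are trivial on I and on I^⊥/I.

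The corrected map fixes both hyperbolic planes. It also fixes their orthogonal complement, which maps isomorphically onto I^⊥/I. So it is the identity, and t_g ∈ m_gW̄.

**Step 5: τ is injective.** Extend scalars from R to the fraction field of ℤ[H₁(C;ℤ)]. By Lemma 3, M becomes a finite-dimensional vector space. Reflections have determinant −1, whereas m_g has determinant [g]¹², because N has rank 12. So m_g ∈ W̄ forces [g] = 0 in H₁(C;ℤ).

Steps 1–5 and Lemma 9 prove **Theorem B(2)**. ∎

**Remark.** Step 5 gives a restriction that is invisible in [L2]. Multiply just one hyperbolic plane of N by g. This isometry of π₂(X) fixes f and induces the identity on the spherical classes in H₂(X;ℤ), but its determinant is [g]². Under the hypotheses of Theorem B(2), it is not a monodromy when [g] is primitive.

## References

- [AGV] V. Arnold, S. Gusein-Zade, A. Varchenko, *Singularities of Differentiable Maps*, vol. II, Birkhäuser, 1988.
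- [BM] Y. Benoist, S. Miquel, *Arithmeticity of discrete subgroups containing horospherical lattices*, Duke Math. J. 169 (2020); arXiv:1805.00045.
- [Br] E. Brieskorn, *Die Auflösung der rationalen Singularitäten holomorpher Abbildungen*, Math. Ann. 178 (1968).
- [dJF] A. J. de Jong, R. Friedman, *On the geometry of principal homogeneous spaces*, Amer. J. Math. 133 (2011); arXiv:0810.2687.
- [Eb] W. Ebeling, *An arithmetic characterisation of the symmetric monodromy groups of singularities*, Invent. Math. 77 (1984).
- [FL] B. Farb, E. Looijenga, *The smooth Mordell–Weil group and mapping class groups of elliptic surfaces*, arXiv:2403.15960.
- [FLR] T. Feng, A. Landesman, E. Rains, *The geometric distribution of Selmer groups of elliptic curves over function fields*, arXiv:2003.07517.
- [FM] R. Friedman, J. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.
- [GHS] V. Gritsenko, K. Hulek, G. K. Sankaran, *Abelianisation of orthogonal groups and the fundamental group of modular varieties*, J. Algebra 322 (2009); arXiv:0810.1614.
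- [HL] G. Heckman, E. Looijenga, *The moduli space of rational elliptic surfaces*, Adv. Stud. Pure Math. 36 (2002).
- [LLS] A. Landesman, D. Litt, W. Sawin, *Big monodromy for higher Prym representations*, arXiv:2401.13906.
- [L1] M. Lönne, *Monodromy groups of regular elliptic surfaces*, arXiv:math/0006231.
- [L2] M. Lönne, *Monodromy groups of irregular elliptic surfaces*, arXiv:math/0011049.
- [SB] N. I. Shepherd-Barron, *Generic Torelli with denominators for elliptic surfaces*, arXiv:2405.01129.
- [Ve] T. N. Venkataramana, *Image of the Burau representation at d-th roots of unity*, Ann. of Math. 179 (2014).
- [ZVC] H. Zieschang, E. Vogt, H.-D. Coldewey, *Surfaces and Planar Discontinuous Groups*, Lecture Notes in Math. 835, Springer, 1980.
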